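\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\ket}{\rangle}
\newcommand*{\bra}{\langle}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\V}{\mathcal{V}}
\newcommand*{\X}{\mathcal{X}}
\newcommand*{\Y}{\mathcal{Y}}
\renewcommand*{\H}{\mathcal{H}}
\renewcommand*{\O}{\mathcal{O}}
\newcommand*{\FO}{\mathbb{F}\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A phase transition for quantum Cuntz-Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

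\begin{abstract}
We study the quantum Cuntz-Krieger algebra of a typical quantum graph on a matrix algebra. A quantum graph of degree $m$ on $M_N$ is given by an $m$-dimensional subspace of $M_N$, which we choose uniformly at random. If $m \geq (\sqrt{2}+\epsilon)N$ then, with probability tending to one, the associated $C^*$-algebra is isomorphic to $M_N(\O_m)$. If $2 \leq m < N$ it is never simple or exact. If $m$ is at most a small multiple of $N$ then, with probability tending to one, it is not even $KK$-equivalent to $\O_m$.

The main step is a sharp threshold of independent interest: a random subspace of $M_N$ contains the Kraus operators of a quantum channel when its dimension is above $\sqrt{2}N$, and fails to do so when its dimension is below $\sqrt{2}N$, up to lower order terms.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz-Krieger algebra of a finite graph \cite{CK} is a well understood object, whose simplicity and $K$-theory can be read off from the graph. Brannan, Eifler, Voigt and Weber \cite{BEVW} extended the construction to directed quantum graphs $\G$. The generators of their algebra $\FO(\G)$ are the entries of matrix partial isometries, and the relations say very little about the individual entries. Using quantum symmetries, they identified $\FO(\G)$ with a Cuntz algebra for many complete quantum graphs, including those on matrix algebras. For classical graphs and their amplifications they showed that it is $KK$-equivalent to a classical Cuntz-Krieger algebra.

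Later work has concentrated on two more tractable quotients of $\FO(\G)$, the unital and the local quantum Cuntz-Krieger algebras of \cite{BHINW}. The local algebra is a Cuntz-Pimsner algebra under mild assumptions, and over a single matrix block its stable isomorphism class is known \cite{MM}, \cite{HIN}. Isomorphism classes of these quotients have been computed for particular graphs \cite{BHINW}, \cite{Ismert}, \cite{Junk}, all of which have a lot of symmetry.

The aim of this paper is to describe the original algebra $\FO(\G)$ for \emph{typical} quantum graphs. We work over the matrix algebra $M_N$, a quantum set with $N^2$ points. A quantum graph with completely positive adjacency matrix is then the same as a subspace $\V \subset M_N$, and $m = \dim \V$ is its mean degree. We choose $\V$ uniformly at random. This is the directed version of a model of Chirvasitu and Wasilewski \cite{CW}, who showed that their random quantum graphs typically have no automorphisms. Symmetry can therefore not be expected to help.

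Our main result, Theorem \ref{main}, shows that $\FO(\G)$ undergoes a phase transition when $m$ is of order $N$. For $m \geq (\sqrt{2}+\epsilon)N$ we prove that
$$
\FO(\G) \cong M_N(\O_m)
$$
with probability tending to one. Thus the isomorphism found in \cite{BEVW} for the complete graph, where $m = N^2$ and $M_N(\O_{N^2}) \cong \O_{N^2}$, persists for almost all quantum graphs down to edge density about $\sqrt{2}/N$. For $2 \leq m < N$ the algebra is neither simple nor exact. For $2 \leq m \leq c_0 N$, where $c_0$ is an absolute constant, its $K_0$-group typically has an element of infinite order. In this range it is not even $KK$-equivalent to its classical counterpart $\O_m$. We do not determine the exact position of either transition, see Remark \ref{window}.

The link with probability is a question about quantum channels. We show that $\FO(\G) \cong M_N(\O_m)$ whenever $\V$ is the span of the Kraus operators of a channel and $\V^*\V$ spans $M_N$. Kraus spaces of channels are the non-commutative bipartite graphs of zero-error information theory \cite{DSW}. Theorem \ref{threshold} states that a random subspace acquires this property at the sharp threshold $m = \sqrt{2}N$.

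This is a random semidefinite feasibility problem. If its coefficients were independent Gaussian variables, the threshold would follow from the work of Gordon \cite{Gordon}, see also \cite{ALMT}. In fact they are strongly dependent quadratic functions of Gaussian variables. The same difficulty arises in ellipsoid fitting, where Bandeira and Maillard \cite{BM} combined a universality argument with Gordon's inequality to treat an approximate version of the problem. We use Gaussian interpolation in the form developed in \cite{Chatterjee}, \cite{NPV}. It applies only to test matrices with small operator norm. To obtain exact solutions we split off the large eigenvalues and control them by concentration of measure.

The paper is organized as follows. In section \ref{secalg} we give a presentation of a full corner of $\FO(\G)$ and reduce our questions to questions about completely positive maps. The main theorems are stated in section \ref{secrandom}. Section \ref{secgauss} contains the Gaussian estimates. They are applied to the threshold for channels in section \ref{secdense}, and to the $K$-theory of sparse graphs in section \ref{secsparse}.

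We close with some notation. We write $\Tr$ for the trace on $M_N = M_N(\CC)$ and $\tr = N^{-1}\Tr$. The Schatten norms $\|\cdot\|_p$ refer to $\Tr$, and $\|\cdot\|$ is the operator norm or a Hilbert space norm. Inner products are linear in the second variable, and ucp means unital and completely positive. A standard complex Gaussian variable $g$ satisfies $\EE|g|^2 = 1$. The letters $c, C$ denote positive constants which are independent of $N$ and $m$ and may change from line to line. An event holds \emph{with high probability} if its probability tends to $1$ as $N \to \infty$.

\section{Quantum Cuntz-Krieger algebras over a matrix block} \label{secalg}

In this section we collect the operator algebraic part of the argument. No randomness is involved.

\subsection{Quantum graphs}

Let $A: M_N \to M_N$ be linear, with $A(e_{ij}) = \sum_{rs} A_{ij}^{rs} e_{rs}$. By Choi's theorem, $A$ is completely positive iff
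$$
A_{ij}^{rs} = \sum_{k=1}^m (V_k)_{ir} \overline{(V_k)_{js}}
$$
for linearly independent $V_1, \dots, V_m \in M_N$. By \cite[Lemma 3.4]{BEVW}, $A$ is a quantum adjacency matrix for $(M_N, \tr)$ iff $\sum_{ps} A_{ip}^{rs} A_{pj}^{sn} = N A_{ij}^{rn}$ for all indices. The left hand side equals $\sum_{kl} \Tr(V_k^* V_l) (V_k)_{ir} \overline{(V_l)_{jn}}$, so this condition says
$$
\tr(V_k^* V_l) = \delta_{kl}.
$$
Hence quantum graphs $\G = (M_N, \tr, A)$ with $A$ completely positive correspond to subspaces $\V \subset M_N$, the $V_k$ being any orthonormal basis of $\V$. All quantum graphs below are of this form. We call $m = \dim \V = \tr(A(1))$ the \emph{degree} of $\G$, and we always assume $m \geq 2$.

According to \cite[Proposition 3.9]{BEVW}, the quantum Cuntz-Krieger algebra $\FO(\G)$ is the universal $C^*$-algebra generated by the entries of an $N \times N$-matrix $S$ satisfying
\begin{equation} \label{qck}
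SS^*S = S, \qquad S^*S = \sum_{k=1}^m V_k SS^* V_k^*.
\end{equation}
Here scalar matrices act as multipliers of $M_N(\FO(\G))$.

\subsection{A full corner}

Put $P = SS^*$ and $\D = P M_N(\FO(\G)) P$. We define $\theta: M_N \to \D$ and $T_k \in \D$ by
$$
\theta(x) = PxP, \qquad T_k = S V_k P.
$$

\begin{prop} \label{corner}
The algebra $\D$ is a full corner of $M_N(\FO(\G))$. It is the universal unital $C^*$-algebra generated by the range of a ucp map $\theta$ on $M_N$ and elements $T_1, \dots, T_m$ such that
\begin{equation} \label{rel}
T_k^* T_l = \theta(V_k^* V_l), \qquad \sum_k T_k T_k^* = 1.
\end{equation}
\end{prop}

\begin{proof}
The corner is full because $S = PS$. From \eqref{qck} we get $V_k P V_k^* \leq S^*S$, and hence $S^*S V_k P = V_k P$. This gives the first relation, and the second one reads $S(S^*S)S^* = P$. Moreover $S = \sum_k T_k V_k^*$ and $T_k = P T_k P$. So if $w$ is a word in $S$, $S^*$ and scalar matrices, then $PwP$ is a polynomial in the $T_k$, $T_k^*$ and $\theta(x)$. These elements therefore generate $\D$.

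Now let $\theta'$ and $T_k'$ satisfy \eqref{rel} on a Hilbert space $K$. By Stinespring's theorem, $\theta'(x) = J^* x J$ for an isometry $J: K \to \CC^N \otimes H$. Put $P' = JJ^*$ and $S' = \sum_k J T_k' J^* V_k^*$. Using \eqref{rel} we compute
\begin{align*}
S' S'^* &= \sum_{kl} J T_k' \theta'(V_k^* V_l) T_l'^* J^* = P', \\
S'^* S' &= \sum_{kl} V_k J \theta'(V_k^* V_l) J^* V_l^* = \Big( \sum_k V_k P' V_k^* \Big)^2.
\end{align*}
Thus $S'$ is a partial isometry. The positive operator $\sum_k V_k P' V_k^*$ has a projection as its square, so it equals this projection. Hence $S'$ satisfies \eqref{qck} and defines a representation of $\FO(\G)$ on $H$. The resulting representation of $\D$ on the range of $P'$, which we identify with $K$, sends $\theta(x)$ to $\theta'(x)$. It sends $T_l$ to $J^* S' V_l J = \sum_k T_k' T_k'^* T_l' = T_l'$.
\end{proof}

\subsection{Admissible maps}

For a ucp map $\theta$ from $M_N$ to a unital $C^*$-algebra $D$ we write
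$$
q_\theta = (\theta(V_k^* V_l))_{kl} \in M_m(D).
$$
The relations \eqref{rel} say that the row $T = (T_1, \dots, T_m)$ satisfies $TT^* = 1$ and $T^*T = q_\theta$. This suggests the following notion.

\begin{definition}
A ucp map $\theta$ on $M_N$ is \emph{admissible} for $\G$ if $q_\theta$ is a projection. It is \emph{trivial} if $\theta(x) = \tr(x) 1$ for all $x$.
\end{definition}

Trivial maps are admissible, with $q_\theta = 1$. In particular, $\D$ always maps onto the Cuntz algebra $\O_m$.

\begin{theorem} \label{dichotomy}
If every admissible map for $\G$ is trivial, then $\FO(\G) \cong M_N(\O_m)$. Otherwise $\FO(\G)$ is neither simple nor exact.
\end{theorem}

\begin{proof}
In the first case $\D \cong \O_m$ by Proposition \ref{corner}, and $PxP = \tr(x)P$. The elements $w_i = \sqrt{N} e_{1i} P$ therefore satisfy $w_i^* w_j = \delta_{ij} P$. We have $\sum_i w_i w_i^* = e_{11} \otimes e$ with $e = N \sum_{ij} S_{ij} S_{ij}^*$. So $e$ is a projection with $eS_{ij} = S_{ij}$. It follows that $eP = P = Pe$, and then $S = \sum_k S V_k P V_k^*$ gives $S_{ij} e = S_{ij}$. Hence $e$ is a unit for $\FO(\G)$. Since $e_{11} \otimes e$ is a sum of $N$ orthogonal projections equivalent to $P$, we obtain $\FO(\G) \cong M_N(\D)$.

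In the second case there are an admissible map $\theta$ and a traceless self-adjoint matrix $x$ with $\theta(x) \neq 0$. After composing with a GNS representation, we may assume that $\theta$ acts on a separable Hilbert space and that $\theta(x)$ has an eigenvalue $\lambda \neq 0$. We replace $\theta$ by the direct sum of countably many copies of itself and a trivial map on an infinite dimensional separable space $K'$. Let $K$ be the total space. Now $h = \theta(x)$ has both $\lambda$ and $0$ as eigenvalues of infinite multiplicity, and the range of $q_\theta$ contains $\CC^m \otimes K'$. Every unitary $T$ from the range of $q_\theta$ onto $K$ defines a representation of $\D$.

Let $H \subset K'$ have infinite dimension and codimension. Choose a self-adjoint operator $a$ with spectrum $\{1/3, 2/3\}$ and a unitary $w$ on $H$ which generate a copy of the full group algebra $C^*(\mathbb{Z}_2 * \mathbb{Z})$. Then
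$$
f = \begin{pmatrix} a & \frac{\sqrt{2}}{3} w \\ \frac{\sqrt{2}}{3} w^* & w^*(1-a)w \end{pmatrix} \oplus 0
$$
is a projection on $\CC^m \otimes H$. We choose $T$ so that it maps the range of $f$ into $\ker(h - \lambda)$ and the kernel of $f$ into $\ker h$. The space $T(\CC^m \otimes H)$ is invariant under $h$ and all $T_k T_l^*$. Their restrictions are unitarily equivalent, via $T$, to $\lambda f$ and $e_{kl} \otimes 1$. So a subalgebra of $\D$ maps onto $M_m(C^*(\mathbb{Z}_2 * \mathbb{Z}))$, which contains $C^*(\mathbb{F}_2)$.

The algebra $C^*(\mathbb{F}_2)$ is not exact, and exactness passes to subalgebras and quotients \cite{BO}. Hence $\D$ is not exact. It is not simple either, since it maps onto the exact algebra $\O_m$. Both properties are invariant under Morita equivalence.
\end{proof}

For $X \in M_N$ let $L(X) = (\tr(X V_k^* V_l))_{kl} \in M_m$. The following conditions guarantee the first alternative in Theorem \ref{dichotomy}.

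\begin{prop} \label{criterion}
The following are equivalent.
\begin{itemize}
\item[a)] The only traceless self-adjoint $X$ with $L(X) \geq 0$ is $X = 0$.
\item[b)] The space $\V$ has a basis $W_1, \dots, W_m$ with $\sum_k W_k^* W_k = 1$, and the products $W_k^* W_l$ span $M_N$.
\item[c)] Every ucp map $\theta$ on $M_N$ with $q_\theta \leq 1$ is trivial.
\end{itemize}
If they hold then $\FO(\G) \cong M_N(\O_m)$. If $m < N$ then $\FO(\G)$ is neither simple nor exact.
\end{prop}

\begin{proof}
The states on $M_N$ are the maps $\theta_X = \tr((1-X) \,\cdot\,)$ with $X$ traceless, self-adjoint and $X \leq 1$. They satisfy $q_{\theta_X} = 1 - L(X)$. So a) is equivalent to c) for states. It then implies c) in general, by composing $\theta$ with states of its target.

Assume a). The image of the traceless self-adjoint matrices under $L$ meets the positive cone only in $0$. By separation it is orthogonal to a positive definite matrix. That is, $\sum_{kl} R_{kl} V_k^* V_l$ is a scalar for some positive definite $R$, and this scalar has trace $\Tr(R) > 0$. Diagonalizing and rescaling $R$ gives the basis in b). The span of the $V_k^* V_l$ is then self-adjoint, contains $1$, and is not annihilated by any nonzero traceless self-adjoint $X$. So it is all of $M_N$.

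Assume b), and let $X$ be traceless with $L(X) \geq 0$. The positive matrix $(\tr(X W_k^* W_l))_{kl}$ has trace $\tr(X) = 0$. It therefore vanishes, and so does $X$.

Condition c) implies $\FO(\G) \cong M_N(\O_m)$ by Theorem \ref{dichotomy}. If $m < N$ then $1$ and the $V_k^* V_l$ span a self-adjoint space of dimension at most $m^2 + 1 < N^2$. So $L(X) = 0$ for some nonzero traceless self-adjoint $X \leq 1$. The state $\theta_X$ is admissible and not trivial.
\end{proof}

Admissible maps with $q_\theta \neq 1$ can be detected in $K$-theory.

\begin{prop} \label{ktheory}
Assume that there is an admissible map $\theta: M_N \to M_2$ such that $q_\theta$ has rank $2m - 1$. Then $[P] \in K_0(\FO(\G))$ has infinite order.
\end{prop}

\begin{proof}
Let $k \geq 2$ and $n = (m-1)k$. Adding $k - 2$ copies of $\tr$ to $\theta$ gives an admissible map into $M_k \subset M_k(\O_n)$, whose projection $q$ has rank $mk - 1 = k + (n-1)$. Over $\O_n$, the projection $q$ is equivalent to the unit matrix of size $k$. So Proposition \ref{corner} yields a unital $*$-homomorphism $\D \to M_k(\O_n)$. It sends $[P]$ to the class of $k$ in $K_0(\O_n) = \mathbb{Z}/(n-1)$, see \cite{Cuntz}. This class has order $n - 1$, because $k(m-1) \equiv 1$. Since $k$ is arbitrary, the claim follows.
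\end{proof}

\section{Random quantum graphs} \label{secrandom}

In this section we state the main results.

\begin{definition}
The \emph{random quantum graph of degree $m$ on $M_N$} is given by a subspace $\V$ distributed according to the unitarily invariant probability measure on the $m$-dimensional subspaces of the Hilbert space $M_N$.
\end{definition}

Equivalently, $\V$ is spanned by $m$ independent matrices with independent standard complex Gaussian entries. We allow $m$ to depend on $N$, with $2 \leq m \leq N^2$.

\begin{theorem} \label{main}
There is a constant $c_0 > 0$ with the following property. Let $\epsilon > 0$, and let $\G$ be the random quantum graph of degree $m$ on $M_N$.
\begin{itemize}
\item[a)] If $m \geq (\sqrt{2} + \epsilon) N$ then $\FO(\G) \cong M_N(\O_m)$ with high probability.
\item[b)] If $m < N$ then $\FO(\G)$ is neither simple nor exact.
\item[c)] If $m \leq c_0 N$ then, with high probability, $K_0(\FO(\G))$ contains an element of infinite order. In particular, $\FO(\G)$ is not $KK$-equivalent to $\O_m$.
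\end{itemize}
\end{theorem}

Part b) is contained in Proposition \ref{criterion}, and part c) is proved in section \ref{secsparse}. Part a) follows from Proposition \ref{criterion} and the next theorem, which is proved in section \ref{secdense}.

\begin{theorem} \label{threshold}
Let $\epsilon > 0$ and let $\V \subset M_N$ be a uniformly random subspace of dimension $m$.
\begin{itemize}
\item[a)] If $m \geq (\sqrt{2} + \epsilon) N$ then the conditions of Proposition \ref{criterion} hold with high probability. In particular, $\V$ is the span of the Kraus operators of a quantum channel.
\item[b)] If $m \leq (\sqrt{2} - \epsilon) N$ then, with high probability, there is no finite family $W_\alpha \in \V$ with $\sum_\alpha W_\alpha^* W_\alpha = 1$.
\end{itemize}
\end{theorem}

\begin{remark}
If one starts from a random channel instead of a random subspace, the transition can be located exactly. Let $W_1, \dots, W_m$ be the blocks of a Haar distributed isometry $\CC^N \to \CC^m \otimes \CC^N$, and let $\V$ be their span. We can write $W_k = G_k (\sum_l G_l^* G_l)^{-1/2}$ with independent Gaussian matrices $G_k$. For $m \geq N$ the products $G_k^* G_l$ span $M_N$ almost surely, since this is the non-vanishing of a real polynomial and holds if $G_k = e_{1k}$ for $k \leq N$. So in this model $\FO(\G) \cong M_N(\O_m)$ almost surely for $m \geq N$, while $\FO(\G)$ is neither simple nor exact for $m < N$.
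\end{remark}

\begin{remark} \label{window}
Theorem \ref{main} does not decide simplicity for $N \leq m \leq \sqrt{2} N$, and we have not tried to optimize $c_0$. By Theorem \ref{threshold} and Proposition \ref{criterion} c), the constant $\sqrt{2}$ is optimal for every argument which uses only the inequality $q_\theta \leq 1$. Any improvement must use that $q_\theta$ is idempotent.
\end{remark}

\section{Gaussian estimates} \label{secgauss}

In this section we study a random bilinear form which governs all our feasibility problems. We use the standard bounds for norms of Gaussian matrices and the Gaussian concentration inequality, see \cite{AS}.

Fix $n_1 \leq 2N$ and $N \leq n_2 \leq 2N$, and let $g$ be a standard complex Gaussian vector in $\CC^{n_1} \otimes \CC^{n_2} \otimes \CC^N$. For $X \in M_{n_1}$ and $Y \in M_{n_2}$ put
$$
Q(X,Y) = N^{-1/2} \big( \bra g, (X \otimes Y \otimes 1) g \ket - N \Tr(X) \Tr(Y) \big).
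$$
This form is complex bilinear, and it is real on self-adjoint matrices. It is centered, with
\begin{equation} \label{cov}
\EE\, Q(X,Y) Q(X',Y') = \Tr(XX') \Tr(YY').
\end{equation}
We write $\|Q\|$ for its norm with respect to $\|\cdot\|_2$ in both variables. We define $M(X) \in M_{n_2}$ by $Q(X,Y) = \Tr(M(X)Y)$.

\subsection{Moments and concentration}

The proof of the first part of the next lemma follows an argument of Pisier \cite{Pisier}.

\begin{lemma} \label{moments}
\begin{itemize}
\item[a)] There is a constant $C_0$ such that $\EE \|Q\| \leq C_0 N$, and $\|Q\| \leq C_0 N$ with high probability.
\item[b)] If $X = X^*$ and $\|X\|_2 = 1$, then $\EE \|M(X)\|_4^4 \leq C N^3$ and $\EE \|M(X)\|_1 \geq c N^{3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u, v$ be independent copies of $g$, and put
$$
B_{u,v}(X,Y) = N^{-1/2} \bra u, (X \otimes Y \otimes 1) v \ket.
$$
The vectors $(u \pm v)/\sqrt{2}$ are again independent copies of $g$, and the two corresponding forms $Q$ differ by $B_{u,v} + B_{v,u}$. By Jensen's inequality, the $L^p$-norm of any seminorm of $Q$ is at most twice that of $B_{u,v}$.

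a) Split $u$ and $v$ along the last tensor factor into $n_1 \times n_2$-matrices $u_i$ and $v_i$. The matrix of the form $B_{u,v}$ is $N^{-1/2} \sum_i \bar{u}_i \otimes v_i$. We expand the expected trace of the $2p$-th power of its modulus by Wick's formula. All terms are nonnegative, and each pairing leaves at most $p$ of the indices $i$ free. Hence
$$
\EE \|B_{u,v}\|^{2p} \leq N^{-p} N^p \big( \EE \Tr |u_1|^{2p} \big)^2.
$$
For $p = N$ we have $\EE \Tr|u_1|^{2p} \leq (CN)^p$. So $\EE \|Q\|^{2N} \leq (CN)^{2N}$, and Markov's inequality gives the claim.

b) Now view $u$ and $v$ as $n_1 N \times n_2$-matrices, and let $\Lambda = N^{-1/2} X \otimes 1$. The decoupled version of $M(X)$ is the transpose of $u^* \Lambda v$. Wick's formula gives
$$
\EE \|u^* \Lambda v\|_4^4 = 2 n_2^3 (\Tr \Lambda^2)^2 + (n_2^4 + n_2^2) \Tr \Lambda^4.
$$
This is at most $CN^3$, since $\Tr \Lambda^2 = 1$ and $\Tr \Lambda^4 \leq 1/N$. By \eqref{cov} we have $\EE \|M(X)\|_2^2 = n_2^2$. The last assertion follows from H\"older's inequality in the form
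\begin{equation} \label{holder}
\EE \|M\|_1 \geq (\EE \|M\|_2^2)^{3/2} (\EE \|M\|_4^4)^{-1/2}. \qedhere
\end{equation}
\end{proof}

Let $\Omega$ be the set of all $g$ which, viewed as $n_1 \times n_2 N$-matrices, have operator norm at most $3N$. For large $N$ its complement has probability at most $e^{-cN^2}$. For $g \in \Omega$ we have $\|(X \otimes Y \otimes 1) g\| \leq 3N \|X\|_2 \|Y\|$. Consequently,
\begin{equation} \label{lip}
g \mapsto Q(X,Y) \text{ is Lipschitz on } \Omega \text{ with constant } 6 \sqrt{N} \|X\|_2 \|Y\|.
\end{equation}

\begin{lemma} \label{concentration}
Fix $\ell, \gamma > 0$. Let $f(g)$ be a real function which is $\ell$-Lipschitz on $\Omega$, and whose modulus is bounded by a fixed polynomial in $N$ and $\|g\|$. Then for large $N$ the probability that $|f - \EE f| \geq \gamma N$ is at most $e^{-cN^2}$, where $c$ depends only on $\ell$ and $\gamma$.
\end{lemma}

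\begin{proof}
Extend $f|_\Omega$ to an $\ell$-Lipschitz function $\tilde{f}$ on the whole space. It is polynomially bounded as well, because $0 \in \Omega$. The functions $f$ and $\tilde f$ agree outside a set of probability $e^{-cN^2}$, so $|\EE f - \EE \tilde{f}| \leq 1$ for large $N$. Now apply Gaussian concentration to $\tilde{f}$.
\end{proof}

\subsection{A comparison inequality}

Let $H_1 \in M_{n_1}$ and $H_2 \in M_{n_2}$ be standard Gaussian vectors in the real Hilbert spaces of self-adjoint matrices with inner product $\Tr(XY)$. We take them independent of each other and of $g$.

We shall use the following form of Gordon's inequality \cite{Gordon}. Let $(A_{st})$ and $(B_{st})$ be finite centered Gaussian families with
$$
\EE A_{st} A_{s't'} \geq \EE B_{st} B_{s't'}
$$
for all indices, and with equality when $s = s'$. Then for arbitrary real numbers $a_{st}$,
$$
\EE \min_s \max_t (A_{st} + a_{st}) \geq \EE \min_s \max_t (B_{st} + a_{st}).
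$$

\begin{lemma} \label{comparison}
Let $e \in M_{n_1}$ be a projection, and write $X' = Xe$ and $X'' = X(1-e)$. Let $\X$ be a nonempty compact set of self-adjoint matrices $X$ which commute with $e$ and satisfy $\|X\|_2 \leq 1$ and $\|X''\| \leq N^{-1/4}$. Let $\Y$ be a nonempty compact set of self-adjoint matrices $Y$ with $\|Y\|_2 \leq 1$ and $\|Y\| \leq 4 N^{-1/2}$. Then $\EE \min_{\X} \max_{\Y} Q(X,Y)$ is at least
$$
\EE \min_{\X} \max_{\Y} \big( Q(X',Y) + \|X''\|_2 \Tr(H_2 Y) + \|Y\|_2 \Tr(H_1 X'') \big) - C N^{7/8} \log N.
$$
\end{lemma}

\begin{proof}
We replace $\X$ and $\Y$ by $1/N$-nets $(X_s)$ and $(Y_t)$ for $\|\cdot\|_2$, of cardinality at most $\exp(C N^2 \log N)$. By Lemma \ref{moments}, this changes both expectations by at most a constant.

Put $a_{st} = Q(X_s', Y_t)$ and $F_{st} = Q(X_s'', Y_t)$. The family $a$ depends only on $(e \otimes 1 \otimes 1)g$, and $F$ depends only on the complementary part of $g$. So we may condition on $a$ without changing the distribution of $F$. Let $\tilde{F}$ be an independent centered Gaussian family with the same covariance as $F$. We first compare $F$ with $\tilde F$.

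For $\beta > 0$ let
$$
\Phi(x) = -\beta^{-1} \log \sum_s \Big( \sum_t e^{\beta x_{st}} \Big)^{-1}.
$$
This differs from $\min_s \max_t x_{st}$ by at most $C \beta^{-1} N^2 \log N$. It is a composition of a soft minimum with soft maxima. Each of these has a probability vector as its gradient, and the moduli of the entries of its Hessian add up to at most $2\beta$. Writing $i, j$ for pairs $(s,t)$, the chain rule gives $\sum_{ij} |\partial_i \partial_j \Phi| \leq 4\beta$.

We have $F_i = \bra g, D_i g \ket - \Tr D_i$ with $D_{st} = N^{-1/2} X_s'' \otimes Y_t \otimes 1$. For smooth real $h$ with bounded gradient, Gaussian integration by parts yields
$$
\EE\, F_i h(F) = \sum_j \EE\, \Gamma_{ij} \partial_j h(F), \qquad \Gamma_{ij} = \operatorname{Re} \bra g, D_j D_i g \ket.
$$
The same identity holds for $\tilde F$, with $\Gamma_{ij}$ replaced by the covariance $\Tr(D_j D_i)$. With $Z_\tau = \sqrt{\tau} F + \sqrt{1-\tau} \tilde{F} + a$ we obtain
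$$
\frac{d}{d\tau} \EE\, \Phi(Z_\tau) = \frac{1}{2} \sum_{ij} \EE\, \partial_i \partial_j \Phi(Z_\tau) \big( \Gamma_{ij} - \Tr(D_j D_i) \big).
$$
For $i = (s,t)$ and $j = (s',t')$, the bounds on the operator norms give
$$
|\Gamma_{ij} - \Tr(D_j D_i)| \leq N^{-1/2} |Q(X_{s'}'' X_s'', Y_{t'} Y_t)| \leq 4 N^{-5/4} \|Q\|.
$$
By Lemma \ref{moments}, the derivative has modulus at most $C \beta N^{-1/4}$. We take $\beta = N^{9/8}$. Then the expected min-max values of $F + a$ and $\tilde{F} + a$ differ by at most $C N^{7/8} \log N$.

Finally let $\gamma$ be an independent standard real Gaussian variable, and put
$$
A_{st} = \tilde{F}_{st} + \gamma \|X_s''\|_2 \|Y_t\|_2, \qquad B_{st} = \|X_s''\|_2 \Tr(H_2 Y_t) + \|Y_t\|_2 \Tr(H_1 X_s'').
$$
By \eqref{cov}, the difference of their covariances is
$$
\big( \|X_s''\|_2 \|X_{s'}''\|_2 - \Tr(X_s'' X_{s'}'') \big) \big( \|Y_t\|_2 \|Y_{t'}\|_2 - \Tr(Y_t Y_{t'}) \big).
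$$
This is nonnegative and vanishes for $s = s'$, so Gordon's inequality applies. Removing the term with $\gamma$ costs at most $\EE|\gamma| \leq 1$.
\end{proof}

\section{The threshold for quantum channels} \label{secdense}

In this section we prove Theorem \ref{threshold}. We may assume $\epsilon < 1/10$, and constants may now depend on $\epsilon$. The two parts of the theorem correspond to two choices of cones $\C_1 \subset M_{n_1}$ and $\C_2 \subset M_{n_2}$ of self-adjoint matrices.
\begin{itemize}
\item[(I)] We take $n_1 = N$ and $n_2 = \lceil (\sqrt{2}+\epsilon) N \rceil$. The cone $\C_1$ consists of all self-adjoint matrices, and $\C_2$ of the positive ones.
\item[(II)] We take $n_1 = \lfloor (\sqrt{2}-\epsilon) N \rfloor$ and $n_2 = N$. The cone $\C_1$ consists of the positive matrices, and $\C_2$ of the traceless self-adjoint ones.
\end{itemize}

\begin{prop} \label{escape}
In both cases the following holds with high probability. For every nonzero $X \in \C_1$ there is $Y \in \C_2$ with $Q(X,Y) > 0$.
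\end{prop}

\begin{proof}
Put
$$
\Y = \{ Y \in \C_2 \mid \|Y\|_2 \leq 1, \ \|Y\| \leq 4 N^{-1/2} \}, \qquad \phi(X) = \max_{Y \in \Y} Q(X,Y).
$$
We work on the event $\|Q\| \leq C_0 N$, on which $\phi$ is $C_0 N$-Lipschitz for $\|\cdot\|_2$. Let $r = \lceil \sqrt{N} \rceil$. Any set of contractions of rank at most $r$ in $M_{n_1}$ has a $1/N$-net for $\|\cdot\|_2$ of cardinality at most $N^{CrN} = e^{o(N^2)}$. This follows by writing such a matrix as $ab^*$ with contractions $a, b$ of size $n_1 \times r$.

\emph{Step 1: matrices of low rank.} Fix a self-adjoint $X$ with $\|X\|_2 = 1$, and let $p$ be the spectral projection of $M = M(X)$ for $(0, \infty)$. The set $\Y$ contains $n_2^{-1/2} p$ in case (I), and $n_2^{-1/2}(p - \tr(p) 1)$ in case (II). In both cases
$$
\phi(X) \geq n_2^{-1/2} \Big( \frac{1}{2} \|M\|_1 - \frac{3}{2} |\Tr M| \Big).
$$
By \eqref{cov} we have $\EE|\Tr M| \leq \sqrt{n_2}$. So Lemma \ref{moments} gives $\EE \phi(X) \geq 2 c_1 N$ for a constant $c_1 > 0$ and large $N$. By \eqref{lip} and Lemma \ref{concentration}, we have $\phi(X) \geq c_1 N$ outside an event of probability $e^{-cN^2}$. We take a union bound over a net. With high probability,
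\begin{equation} \label{lowrank}
\phi(X) \geq c_1 N \|X\|_2 - C
\end{equation}
for all self-adjoint $X$ of rank at most $r$ with $\|X\|_2 \leq 1$. We fix $t_0 = c_1 / (2c_1 + 2C_0)$.

\emph{Step 2: matrices with a substantial flat part.} Fix a projection $e$ of rank $r$. In the notation of Lemma \ref{comparison}, let $\X_e$ be the set of all $X \in \C_1$ commuting with $e$ such that
$$
\|X\|_2 \leq 1, \qquad \|X''\| \leq N^{-1/4}, \qquad \|X''\|_2 \geq t_0/2.
$$
We bound the right hand side in that lemma by a single choice of $Y$.

Let $Y_0$ be the nearest point to $H_2$ in $\C_2$, normalized in $\|\cdot\|_2$. Thus $Y_0$ is a multiple of the positive part of $H_2$ in case (I), and of its traceless part in case (II). If $Y_0 \notin \Y$ we replace it by $0$. Put $w_2 = \Tr(H_2 Y_0)$. Let $w_1$ be the $\|\cdot\|_2$-norm of $H_1$ in case (I), and of its negative part in case (II). Since $X'' \in \C_1$, we have $\Tr(H_1 X'') \geq -w_1 \|X''\|_2$.

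The norm of $n_i^{-1/2} H_i$ tends to $2$ in probability, and its spectrum follows the semicircle law. Hence $\|H_i\|_2 \sim n_i$, while the positive and negative parts have $\|\cdot\|_2$-norm asymptotic to $n_i/\sqrt{2}$. It follows that $Y_0 \neq 0$ with high probability, and that in both cases
$$
(w_2 - w_1)/N \to \epsilon/\sqrt{2}.
$$
The convergence holds in $L^1$, because the second moments are bounded. Since $Y_0$ is independent of $g$, formula \eqref{cov} shows that the supremum of $|Q(X', Y_0)|$ over $\X_e$ has second moment at most $r^2$. Lemma \ref{comparison} now gives
$$
\EE \min_{X \in \X_e} \phi(X) \geq \EE \min_{X \in \X_e} \|X''\|_2 (w_2 - w_1) - o(N) \geq \frac{t_0 \epsilon}{2\sqrt{2}} N - o(N),
$$
uniformly in $e$. We apply \eqref{lip} and Lemma \ref{concentration} once more, and take a union bound. With high probability,
\begin{equation} \label{flat}
\min_{X \in \X_e} \phi(X) \geq t_0 \epsilon N / 4
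\end{equation}
for all $e$ in a fixed $1/N$-net of the projections of rank $r$.

\emph{Step 3: arbitrary matrices.} Let $X \in \C_1$ with $\|X\|_2 = 1$. Write $X = X_1 + X_2$, where $X_1 = X e_0$ and $e_0$ projects onto eigenvectors for the $r$ eigenvalues of largest modulus. Then $X_1, X_2 \in \C_1$ and $\|X_2\| \leq r^{-1/2} \leq N^{-1/4}$.

If $\|X_2\|_2 \leq t_0$, then \eqref{lowrank} gives
$$
\phi(X) \geq c_1 N (1 - t_0) - C - C_0 N t_0 = c_1 N/2 - C.
$$
Otherwise choose $e$ in the net with $\|e - e_0\|_2 \leq 1/N$, and put
$$
\tilde{X} = e X_1 e + (1-e) X_2 (1-e).
$$
Then $\|X - \tilde{X}\|_2 \leq 4/N$, and $\tilde{X} \in \X_e$ for large $N$. So \eqref{flat} gives $\phi(X) \geq t_0 \epsilon N/4 - 4 C_0$. In both situations $\phi(X) > 0$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Condition a) of Proposition \ref{criterion} may be checked with any basis of $\V$, and it passes from a subspace to every larger one. The conclusion of Theorem \ref{threshold} b) passes to smaller subspaces. We may therefore assume that $m = n_2$ as in (I) for part a), and $m = n_1$ as in (II) for part b).

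Let $\V$ be spanned by standard Gaussian matrices $G_1, \dots, G_m$. Their entries $(G_k)_{ia}$, indexed by $(k,a,i)$, form a standard Gaussian vector $g \in \CC^m \otimes \CC^N \otimes \CC^N$. For $R \in M_m$ and $X \in M_N$ we have
\begin{equation} \label{pairing}
\sum_{kl} R_{kl} \Tr(X G_k^* G_l) = \bra g, (R \otimes X^t \otimes 1) g \ket.
\end{equation}
If $X$ is traceless, this equals $\sqrt{N} Q(R, X^t)$ in case (II). In case (I) it equals $\sqrt{N} Q(X^t, R)$, after exchanging the first two tensor factors.

a) Let $X \neq 0$ be traceless and self-adjoint. Proposition \ref{escape}, applied to $-X^t$, gives $R \geq 0$ for which \eqref{pairing} is negative. So the matrix $(\Tr(X G_k^* G_l))_{kl}$ is not positive.

b) A family $W_\alpha \in \V$ with $\sum_\alpha W_\alpha^* W_\alpha = 1$ would give a nonzero $R \geq 0$ with $\sum_{kl} R_{kl} G_k^* G_l = 1$. Then \eqref{pairing} vanishes for all traceless $X$, which contradicts Proposition \ref{escape}.
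\end{proof}

\section{The $K$-theory of sparse quantum graphs} \label{secsparse}

In this final section we prove Theorem \ref{main} c), by constructing an admissible map as in Proposition \ref{ktheory}. Throughout, $m \leq N$, and $\V$ is spanned by independent matrices $G_1, \dots, G_m$ whose entries are independent complex Gaussian variables of variance $1/N$.

Let $\Sigma = (\tr(G_k^* G_l))_{kl}$. Then $\EE \|\Sigma - 1\|_2^2 = m^2/N^2$. Moreover $N \|\Sigma - 1\|_2$ is the maximum of $N^{-1/2} |Q(X,1)|$ over $\|X\|_2 \leq 1$, where $g = \sqrt{N}(G_1, \dots, G_m)$. So \eqref{lip} and Lemma \ref{concentration} show that for each fixed $\gamma > 0$, with high probability,
\begin{equation} \label{sigma}
\|\Sigma - 1\|_2 \leq m/N + \gamma.
\end{equation}

\subsection{A linear problem}

The row $G = (G_1, G_2)$ maps $\CC^2 \otimes \CC^N$ to $\CC^N$, and almost surely its kernel has dimension $N$. Choose $U_1, U_2 \in M_N$, depending measurably on $G$, such that the column $U$ with these entries is $\sqrt{2}$ times an isometry onto the kernel. For self-adjoint $\sigma \in M_N$ define $\theta_\sigma: M_N \to M_2$ and $\Gamma(\sigma) \in M_m \otimes M_2$ by
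$$
\theta_\sigma(y)_{ij} = \tr(\sigma U_i^* y U_j), \qquad \Gamma(\sigma) = (\theta_\sigma(G_k^* G_l))_{kl}.
$$
The map $\theta_\sigma$ is completely positive if $\sigma \geq 0$. Since $G_1 U_1 + G_2 U_2 = 0$, the matrix $\Gamma(\sigma)$ annihilates the unit vector $\xi = (e_1 \otimes e_1 + e_2 \otimes e_2)/\sqrt{2}$. So does
$$
\Gamma_\Sigma = \tilde{\Sigma} - \frac{\tilde{\Sigma} \xi \xi^* \tilde{\Sigma}}{\bra \xi, \tilde{\Sigma} \xi \ket}, \qquad \text{where } \tilde{\Sigma} = \Sigma \otimes 1.
$$

Suppose that $\sigma \geq 0$ satisfies $\theta_\sigma(1) = 1$ and $\Gamma(\sigma) = \Gamma_\Sigma$. With respect to the orthonormal basis $V_l = \sum_k G_k (\Sigma^{-1/2})_{kl}$ of $\V$ we then have
$$
q_{\theta_\sigma} = \tilde{\Sigma}^{-1/2} \Gamma_\Sigma \tilde{\Sigma}^{-1/2}.
$$
This is a projection of rank $2m - 1$, as required in Proposition \ref{ktheory}.

We rewrite these equations in centered form. Let $\H$ be the real Hilbert space of pairs $\zeta = (z, Z)$ of self-adjoint matrices $z \in M_2$ and $Z \in M_m \otimes M_2$ with $Z\xi = 0$, equipped with the Hilbert-Schmidt norm. With $\Pi = \sum_{k \geq 3} e_{kk} \in M_m$, define elements of $\H$ by
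$$
\Psi(\sigma) = \big( \theta_\sigma(1), \ \Gamma(\sigma) - \Pi \otimes \theta_\sigma(1) \big), \qquad \zeta_\Sigma = (1, \ \Gamma_\Sigma - \Pi \otimes 1).
$$
Our task is to find $\sigma \geq 0$ with $\Psi(\sigma) = \zeta_\Sigma$. The adjoint of the linear map $\Psi$ is given by $\bra \bar{\zeta}, \Psi(\sigma) \ket = \tr(\sigma W(\zeta))$, where $\bar\zeta$ is the entrywise conjugate and
$$
W(\zeta) = \sum_{ij} z_{ij} U_i^* U_j + \sum_{klij} Z_{ki,lj} \, U_i^* (G_k^* G_l - \Pi_{kl}) U_j.
$$

Let $x_1, x_2, x_3$ be real traceless $2 \times 2$-matrices which are orthonormal for $\Tr$. Viewed as vectors, they form an orthonormal basis of the complement of $\xi$ in $\CC^2 \otimes \CC^2$. Put $R_s = G (x_s \otimes 1) U$. Expressing $Z$ in this basis, we get $W = W_0 + W_1 + W_1^* + W_2$ with
\begin{align*}
W_0 &= \sum_{ij} z_{ij} U_i^* U_j + \sum_{st} Z_{st} R_s^* R_t, \\
W_1 &= \sum_{sj} R_s^* \Big( \sum_{l \geq 3} Z_{s,lj} G_l \Big) U_j, \\
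W_2 &= \sum_{ij} U_i^* M_{ij} U_j, \qquad M_{ij} = \sum_{k,l \geq 3} Z_{ki,lj} (G_k^* G_l - \delta_{kl}).
\end{align*}

\begin{lemma} \label{special}
With high probability $\|G\| \leq 3$. In probability, $\tr(U_i^* U_j) \to \delta_{ij}$ and $\tr(R_s^* R_t) \to \delta_{st}$, and the Gram matrix of the thirteen matrices $U_i^* U_j$ and $R_s^* R_t$ with respect to $\tr$ converges to an invertible matrix.
\end{lemma}

\begin{proof}
The norm of $G$ tends to $1 + \sqrt{2}$. Let $a = G^*G$, let $p = UU^*/2$ be its kernel projection, and let $\tau$ be the normalized trace of $M_{2N}$. The distribution of $(a,p)$ is invariant under unitary conjugation. By Voiculescu's theorem, this pair converges jointly with $M_2 \otimes 1$, in probability, to a pair which is free from $M_2$, see \cite{Voiculescu}, \cite{AGZ}. In the limit $\tau(a) = 1$, $\tau(p) = 1/2$ and $ap = 0$.

We have $\tr(U^* w U) = 4\tau(pw)$ for $w \in M_{2N}$. Freeness gives
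$$
\tau(p e_{ij}) = \tau(p)\tau(e_{ij}) = \delta_{ij}/4, \qquad \tau(p x_s^* a x_t) = \tau(p) \tau(a) \tau(x_s^* x_t) = \delta_{st}/4,
$$
which proves the first two limits.

For the last assertion we must show that $p$, the $p x_s p$ and the $p x_s^* a x_t p$ are linearly independent in the $L^2$-space of the free product. Put $p^\circ = p - \tau(p)$ and $a^\circ = a - \tau(a)$, both of which are nonzero. When we expand in reduced words, the components of maximal length are $p^\circ$, $p^\circ x_s p^\circ$ and $p^\circ x_s^* a^\circ x_t p^\circ$. These are nonzero and mutually orthogonal.
\end{proof}

\subsection{Solving the linear problem}

The next lemma compares the $L^1$- and $L^2$-norms on a random subspace. Its proof follows the pattern of Milman's proof of Dvoretzky's theorem, see \cite{AS}.

\begin{lemma} \label{kashin}
There are constants $c_2, c_3 > 0$ such that, for $m \leq c_3 N$, with high probability $\tr |W(\zeta)| \geq c_2 \|\zeta\|$ for all $\zeta \in \H$.
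\end{lemma}

\begin{proof}
We condition on $G_1$ and $G_2$. By Lemma \ref{special} we may assume that $\|G\| \leq 3$ and that the other quantities in that lemma are within $o(1)$ of their limits. We apply section \ref{secgauss} to $g = \sqrt{N}(G_3, \dots, G_m)$, with $n_1 = m - 2$ and $n_2 = N$. Put $Z^{ij} = (Z_{ki,lj})_{k,l \geq 3}$. By \eqref{pairing}, $M_{ij}$ is the transpose of $N^{-1/2} M(Z^{ij})$.

Fix a unit vector $\zeta$. The four summands of $W$ are mutually orthogonal for the inner product $\EE \tr(x^* y)$. By Lemma \ref{special} we have $\tr W_0^2 \geq c (\sum |z_{ij}|^2 + \sum |Z_{st}|^2)$. Wick's formula gives
\begin{align*}
\EE \tr (W_1^* W_1) &= \sum \overline{Z_{s,lj}} Z_{t,lj'} \tr(R_t^* R_s) \tr(U_j^* U_{j'}) = (1 + o(1)) \sum |Z_{s,lj}|^2, \\
\EE \tr (W_2^* W_2) &= \sum \Tr((Z^{ij})^* Z^{i'j'}) \tr(U_{i'}^* U_i) \tr(U_j^* U_{j'}) = (1 + o(1)) \sum \|Z^{ij}\|_2^2.
\end{align*}
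Thus $\EE \tr W^2 \geq c$.

We also have $\EE \tr W^4 \leq C$. Indeed, the matrices $U_i$ and $R_s$ are bounded, each inner sum in $W_1$ is distributed as a bounded multiple of $G_1$, and Lemma \ref{moments} b) applies to the real and imaginary parts of $Z^{ij}$. Hence $\EE \|W\|_1 \geq cN$ by \eqref{holder}.

The norm $\|W\|_1$ is the maximum of $|\Tr(wW)|$ over all contractions $w$. For each $w$, the function $\Tr(wW_2)$ is $C$-Lipschitz on $\Omega$ by \eqref{lip}. The function $\Tr(wW_1)$ is linear in $g$ with norm at most $C$. So Lemma \ref{concentration} provides a constant $c_2 > 0$ such that $\tr|W(\zeta)| \geq 2c_2$ outside an event of probability $e^{-cN^2}$.

On the other hand, $\|Q\| \leq C_0 N$ and $\|\Sigma\| \leq 3$ with high probability, by Lemma \ref{moments} and \eqref{sigma}. These bounds control $W_2$ and $W_1$ respectively, and give
$$
\tr |W(\zeta)| \leq (\tr W(\zeta)^2)^{1/2} \leq C_1 \|\zeta\|
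$$
for all $\zeta \in \H$ and a constant $C_1$. The unit sphere of $\H$ has a $c_2/C_1$-net of cardinality at most $e^{Cm^2}$. If $m \leq c_3 N$ with $c_3$ small enough, a union bound over this net finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c)]
The image under $\Psi$ of the set of self-adjoint contractions is compact and convex, and its support function is $\zeta \mapsto \tr|W(\bar{\zeta})|$. By Lemma \ref{kashin}, with high probability it contains the ball of radius $c_2$ in $\H$. It therefore suffices to show that $\|\zeta_\Sigma - \Psi(1)\| \leq c_2$. For then $\Psi(\sigma) = \zeta_\Sigma$ with $\sigma = 1 + w \geq 0$ for a self-adjoint contraction $w$.

We compare both vectors with $\zeta_1 = (1, \ 1 - \xi\xi^* - \Pi \otimes 1)$. If $\|\Sigma - 1\|_2 \leq 1/2$ then $\|\zeta_\Sigma - \zeta_1\| \leq C \|\Sigma - 1\|_2$, and this is controlled by \eqref{sigma}.

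The coordinates $\tr(U_i^* U_j)$ and $\tr(R_s^* R_t)$ of $\Psi(1)$ converge to those of $\zeta_1$ by Lemma \ref{special}. The remaining coordinates of $\zeta_1$ vanish. Those of $\Psi(1)$ are
$$
\tr(R_s^* G_l U_j) \quad \text{and} \quad \tr(U_i^* (G_k^* G_l - \delta_{kl}) U_j), \qquad k, l \geq 3,
$$
together with their conjugates. Conditionally on $G_1$ and $G_2$ as in the proof of Lemma \ref{kashin}, they are centered with variance at most $C/N^2$. So their $\ell^2$-norm $\rho$ has expectation at most $Cm/N$. The quantity $N\rho$ is the maximum of $\Tr(W_1 + W_1^* + W_2)$ over the unit ball of $\H$, so it is $C$-Lipschitz on $\Omega$. By Lemma \ref{concentration}, $\rho \leq Cm/N + \gamma$ with high probability, for each fixed $\gamma > 0$.

Altogether, if $m/N$ and $\gamma$ are small, then $\|\zeta_\Sigma - \Psi(1)\| \leq C(m/N + \gamma)$ with high probability. We choose $c_0 \leq c_3$ and $\gamma$ so small that this is at most $c_2$ for $m \leq c_0 N$. Then $\theta_\sigma$ is an admissible map whose projection has rank $2m-1$, and Proposition \ref{ktheory} shows that $[P]$ has infinite order. Since $K_0(\O_m) = \mathbb{Z}/(m-1)$ is finite, $\FO(\G)$ is not $KK$-equivalent to $\O_m$.
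\end{proof}

\end{document}
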